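\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{system}[theorem]{System}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cost}{\mathcal L}
\newcommand{\Peak}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title[Sharp conditions for determining the viscosity]{Sharp conditions for determining the viscosity of the Navier--Stokes equations from finitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

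\begin{document}

\begin{abstract}
We ask how many Fourier modes of a two-dimensional periodic Navier--Stokes flow must be observed in order to identify its viscosity. Let $G$ be the Grashof number formed with a lower bound for the viscosity. For a time-independent force $f\neq0$, we show that the modes $|k|<N$ determine both the viscosity and the flow on the attractor once $N^2|P_Nf|\ge CG|f|$, and that this condition is optimal up to the absolute constant $C$. The uniqueness theorems of Biswas and Hudson required $N\gtrsim G$, together with a lower bound on the data or on the distance from zero to the attractor. We also treat time-dependent forces, and we dispense with all a priori bounds on the viscosity when the force lies in the observed modes. Finally, we prove Lipschitz stability and give a convergent algorithm at the optimal resolution.
\end{abstract}

\maketitle

\section{Introduction}
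The equations governing a physical system are often better known than the coefficients in them, and the coefficients then have to be inferred from measurements which resolve only a part of the state. Abstractly, one has an evolution equation $u'=F_\nu(u)$ and an observation operator $\mathcal O$ of finite rank, and one seeks $\nu$ given the time series $\mathcal O u(t)$. No method can succeed if two values of $\nu$ produce the same time series. It is therefore important to know at which resolution this stops happening.

We study this question for the viscosity of the two-dimensional Navier--Stokes equations with a known force $f$, when $\mathcal O=P_N$ is the projection onto the wave numbers $|k|<N$. Some relation between $f$ and $N$ is needed. If $f$ is a single Fourier mode with $|k|\ge N$, then $u=f/(\nu|k|^2)$ is a steady solution and $P_Nu=0$ for every $\nu$; see \cite[Example 5.4]{BH}. We will see that the viscosity can remain undetermined even when the data do not vanish and a fixed fraction of the force is observed.

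\subsection{Overview of Results}
The closest earlier work is that of Biswas and Hudson \cite{BH}. Suppose that the viscosity lies in a known interval $[\nu_0,\nu_1]$, and let $G=\sup_t\|f(t)\|_{L^2}/\nu_0^2$. They prove uniqueness \cite[Theorem 5.2]{BH} under conditions which grow with $\nu_1/\nu_0$ and which imply
\begin{equation}\label{eq:BH}
N\gtrsim G,\qquad \frac{N}{\sqrt{\ln N}}\,\sup_t\|P_Nu(t)\|_{L^2}\gtrsim\nu_0G^2 .
\end{equation}
Their criterion that does not involve the data \cite[Theorem 5.3]{BH} assumes that zero is not in the global attractor. Whether this holds for every nonzero force is an open problem \cite{FJYZ,MSW}.

Our main result, Theorem~\ref{thm:main}, gives uniqueness in $[\nu_0,\infty)$ for a time-independent force $f\ne0$ under the single condition
\begin{equation}\label{eq:intro}
N^2\gtrsim G\,\frac{\|f\|_{L^2}}{\|P_Nf\|_{L^2}} .
\end{equation}
Nothing is assumed about the data or the attractor. For time-dependent forces, the same theorem replaces \eqref{eq:BH} by
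\begin{equation}\label{eq:intro2}
N^2\gtrsim G,\qquad \frac{N^4}{\sqrt{\ln N}}\,\sup_t\|P_Nu(t)\|_{L^2}\gtrsim\nu_0G^2 .
\end{equation}
Theorem~\ref{thm:sharp} shows that \eqref{eq:intro} and the second inequality in \eqref{eq:intro2}, logarithm included, are optimal up to absolute constants for every $N\ge2$. When the viscosity is known, the classical bound of Jones and Titi \cite{JT} for the determining modes of Foias and Prodi \cite{FP} is $N^2\gtrsim G$. Thus the same order of resolution identifies the viscosity as well, once a fixed fraction of the force is observed.

Two further theorems give uniqueness among \emph{all} positive viscosities. In Theorem~\ref{thm:all} the force is time-independent with $f=P_Nf$, and $G$ is formed with the true viscosity. In Theorem~\ref{thm:generic} the force is a Baire generic continuous function of time, and one real Fourier coefficient suffices.

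An algorithm for recovering the viscosity was proposed by Carlson, Hudson and Larios \cite{CHL}. Martinez \cite{M} proved its convergence under a nondegeneracy condition on the iterates, and a variant with an a priori condition was analyzed in \cite{BH}. Recently Martinez, Strikwerda and Wan \cite{MSW} bounded the viscosity error at critical points of a finite-time loss. They require $N$ to exceed a multiple of the size of the flow divided by $\nu_0$, and an excitation functional to exceed a threshold. Their bound gives exact recovery as $N$ or the observation time tends to infinity. Under \eqref{eq:intro} we deduce the excitation that we need from the force, and exact identifiability holds on any time interval (Corollary~\ref{cor:window}). For stochastic forcing and $N\to\infty$, see \cite{CG}.

The main new idea is to compare two solutions only at times when the \emph{observed} enstrophy is close to its supremum. At such a time, the bound on $\|\Delta u\|_{L^2}^2$ which ordinarily holds for long time averages is valid on every preceding interval, down to the viscous time scale of the cutoff.

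Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:peak} contains the estimates at these peak times. We state the inverse problem in Section~\ref{sec:problem}, prove uniqueness in Section~\ref{sec:unique}, and show sharpness in Section~\ref{sec:sharp}. Sections~\ref{sec:lip} and \ref{sec:alg} treat stability and the algorithm.

\section{Preliminaries}\label{sec:prelim}
\subsection{The functional setting}
We refer to \cite{CF} for the standard theory. After rescaling, the periodic domain is $[0,2\pi]^2$, and we normalize its measure to be one. Let $H$ and $V$ be the spaces of real, mean-free, divergence-free vector fields in $L^2$ and $H^1$, with norms $|\phi|=(\phi,\phi)^{1/2}$ and $\|\phi\|=|\nabla\phi|$. Let $A=-\Delta$ and $B(\phi,\psi)=P_\sigma(\phi\cdot\nabla\psi)$, where $P_\sigma$ is the Leray projector. Recall that
\[
(B(\phi,\psi),\xi)=-(B(\phi,\xi),\psi),\qquad (B(\phi,\phi),A\phi)=0 .
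\]
We write $C_b(X)$ for the bounded continuous maps $\R\to X$, with the supremum norm.

\begin{system}[Navier--Stokes]
For $\nu>0$ and $f\in C_b(H)$,
\begin{equation}\label{eq:nse}
u'+\nu Au+B(u,u)=f .
\end{equation}
\end{system}

The projection $P_r$ retains the wave numbers $|k|<r$, and $Q_r=I-P_r$. Throughout, $N\ge2$ is a real number. The letters $C,c$ denote positive absolute constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\subsection{Bounded solutions}
A \emph{bounded solution} of any of our equations is a solution on $\R$ belonging to $C_b(V)\cap L^2_{\rm loc}(\R;D(A))$. If $f$ is time-independent, the bounded solutions of \eqref{eq:nse} are the trajectories in the global attractor. With $F=\|f\|_{C_b(H)}$, testing \eqref{eq:nse} with $Au$ gives
\begin{equation}\label{eq:enstrophy}
\frac{d}{dt}\|u\|^2+\nu|Au|^2\le\frac{F^2}{\nu}.
\end{equation}
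In particular, $\|u\|_{C_b(V)}\le F/\nu$ for a bounded solution.

\subsection{Data assimilation}
Let $u$ be a bounded solution of \eqref{eq:nse}, let $p=P_Nu$ be the data, and let $\gamma>0$ be a trial viscosity. We use two ways of reconstructing the flow.

\begin{system}[Nudging \cite{AOT}]
For $\mu\ge0$,
\begin{equation}\label{eq:nudge}
v'+\gamma Av+B(v,v)=f+\mu(p-P_Nv).
\end{equation}
\end{system}

\begin{system}[Direct insertion \cite{OT}]
\begin{equation}\label{eq:insert}
P_Nv=p,\qquad Q_N\big(v'+\gamma Av+B(v,v)-f\big)=0 .
\end{equation}
\end{system}

When the bounded solution is unique, $(\gamma,p)\mapsto v$ is called the determining map \cite{FJKT,BH}. Our estimates apply to every bounded solution, so we will not need this uniqueness. The case $\mu=0$ of \eqref{eq:nudge} is just \eqref{eq:nse} with viscosity $\gamma$.

\subsection{Standard inequalities}
We measure the data in the rescaled $H^{1/2}$ norm
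\[
|\phi|_*=N^{-1/2}|A^{1/4}\phi| .
\]
Parseval's identity gives $|\phi|_*^2\le N^{-1}|\phi|\,\|\phi\|$ and
\begin{equation}\label{eq:bernstein}
N^{-2}|AP_N\phi|\le N^{-1}\|P_N\phi\|\le|P_N\phi|_*\le|P_N\phi|,\qquad |Q_N\phi|_*\le N^{-1}\|\phi\| .
\end{equation}
H\"older's inequality and the embedding $H^{1/2}\subset L^4$ give
\begin{gather}
|A^{-1}B(\phi,\psi)|_*+|A^{-1}B(\psi,\phi)|_*\le C|\phi|_*|\psi|,\label{eq:B1}\\
|P_NB(\phi,\phi)|\le CN^2|\phi|_*^2,\qquad |B(\phi,\psi)|\le C|A^{1/4}\phi|\,|A^{3/4}\psi| .\label{eq:B2}
\end{gather}
For instance, \eqref{eq:B1} follows by duality, since $(B(\phi,\psi),\xi)$ and $(B(\psi,\phi),\xi)$ are both bounded by $\|\phi\|_{L^4}|\psi|\,\|\nabla\xi\|_{L^4}$. Writing $B$ in divergence form and applying the Cauchy--Schwarz inequality to the convolution, we also get
\begin{equation}\label{eq:B3}
|\widehat{B(\phi,\psi)}_k|+|\widehat{B(\psi,\phi)}_k|\le2|k|\,|Q_{N/4}\phi|\,|\psi|
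\quad\text{if }P_N\psi=0,\ |k|\le\tfrac34N .
\end{equation}

Two more estimates are proved in the Appendix. The first is a form of Wente's inequality \cite{W}: for $u,v\in D(A)$ and $w=u-v$,
\begin{equation}\label{eq:wente}
|(B(u,u)-B(v,v),Aw)|\le C|w|\,|Au|\,|Aw| .
\end{equation}
For the second, split $N^2\|u\|^2-|Au|^2=D_-(u)-D_+(u)$, where
\[
D_-(u)=\sum_{|k|<N}(N^2-|k|^2)|k|^2|\hat u_k|^2,\qquad
D_+(u)=\sum_{|k|\ge N}(|k|^2-N^2)|k|^2|\hat u_k|^2 .
\]
Then
\begin{equation}\label{eq:flux}
|(B(u,u),(A-N^2)Q_Nu)|\le C|Q_{N/2}u|\,D_-(u)^{1/2}D_+(u)^{1/2}.
\end{equation}

\section{The Determining Map at Peak Times}\label{sec:peak}
Unless stated otherwise, from now on $F>0$, $u$ is a bounded solution of \eqref{eq:nse} with $\nu\ge\nu_0>0$, and $p=P_Nu$. We set
\[
G=\frac F{\nu_0^2},\qquad \eps=\frac G{N^2},\qquad \tau=\frac1{\nu_0N^2},\qquad a=\frac F{\nu N^2}\le\eps\nu_0 .
\]

\begin{definition}[Peak Times]
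Let $S=\|p\|_{C_b(V)}$ and $d(t)=N^{-1}(S^2-\|p(t)\|^2)^{1/2}$. The set of \emph{peak times} and the \emph{peak size} of the data are
\[
\Peak=\{t\in\R: d(t)\le\eps\nu_0\},\qquad U=\sup_{t\in\Peak}|p(t)|_* .
\]
\end{definition}

Both $\Peak$ and $U$ are determined by $p$, $F$, $N$ and $\nu_0$.

\begin{lemma}\label{lem:peak}
For all $s\le t$ we have
\begin{gather}
d(t)\le S/N\le U,\qquad \|u(t)\|\le N(U+a),\label{eq:size}\\
\frac\nu{N^2}\int_s^t|Au|^2\le d(t)^2+a^2+\eps\nu_0a\,\frac{t-s}\tau .\label{eq:calm}
\end{gather}
In particular, $\Peak=\R$ if $U\le\eps\nu_0$.
\end{lemma}

\begin{proof}
The set $\Peak$ contains a sequence along which $\|p\|\to S$, so $S/N\le U$ by \eqref{eq:bernstein}. Insert $|Au|^2\ge N^2\|Q_Nu\|^2\ge N^2(\|u\|^2-S^2)$ into \eqref{eq:enstrophy} and apply Gr\"onwall's inequality from $-\infty$. This gives $\|u\|^2\le S^2+a^2N^2$ at all times, which proves \eqref{eq:size}. It also gives
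\[
\|u(s)\|^2-\|u(t)\|^2\le S^2+a^2N^2-\|p(t)\|^2=N^2(d(t)^2+a^2).
\]
Integrating \eqref{eq:enstrophy} over $[s,t]$ now yields \eqref{eq:calm}, because $F^2/(\nu N^2)=\eps\nu_0a/\tau$.
\end{proof}

Next we estimate the reconstruction error. The differential inequality below is of the type used in \cite{JT}. Lemma~\ref{lem:peak} lets us integrate it with absolute constants.

\begin{lemma}\label{lem:sync}
There is an absolute constant $c_1\in(0,1]$ with the following property. Let $\eps\le c_1$ and $\gamma\ge\nu_0$, and let $v$ be a bounded solution of \eqref{eq:nudge} or \eqref{eq:insert}. Put
\[
w=u-v,\qquad\delta=\nu-\gamma,\qquad\Cost=\|P_Nw\|_{C_b(H)},\qquad R=|w|+N^{-1}\|w\| .
\]
If $t_*\in\Peak$ and $t\in[t_*-\tau,t_*]$, then
\begin{equation}\label{eq:sync}
R(t)\le C(\eps|\delta|+\Cost),\qquad R(t)^2\le C\big(\eps(U+a)|\delta|+\Cost^2\big).
\end{equation}
Moreover, if $\delta=\Cost=0$, then $v=u$.
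\end{lemma}

\begin{proof}
Let $g=v'+\gamma Av+B(v,v)-f$, so that
\[
w'+\gamma Aw+\delta Au+B(u,u)-B(v,v)=-g .
\]
The product $(g,Aw)$ equals $\mu\|P_Nw\|^2$ for \eqref{eq:nudge} and vanishes for \eqref{eq:insert}. Testing with $Aw$, and using \eqref{eq:wente} and Young's inequality, we find
\begin{equation}\label{eq:wV}
\frac d{dt}\|w\|^2+\gamma|Aw|^2\le\frac{C_0}\gamma(\delta^2+|w|^2)|Au|^2
\end{equation}
with $C_0$ absolute. Let $X=N^{-2}\|w\|^2$ and $b=C_0|Au|^2/(\gamma N^2)$. Since $|w|^2\le\Cost^2+X$ and $\gamma|Aw|^2\ge\nu_0N^4(X-\Cost^2)$,
\begin{equation}\label{eq:X}
X'+(\tau^{-1}-b)X\le b\,(\delta^2+\Cost^2)+\tau^{-1}\Cost^2 .
\end{equation}

Set $\sigma^2=\eps\nu_0(a+d(t_*))/(\nu\gamma)$. We have $a,d(t_*)\le\eps\nu_0$, $d(t_*)\le U$ and $\nu_0|\delta|\le\nu\gamma$. Hence
\begin{equation}\label{eq:sigma}
\sigma^2\le2\eps^2,\qquad\sigma^2|\delta|\le\eps(U+a).
\end{equation}
Choose $c_1$ so that $2C_0c_1^2\le\frac12$. For $t\in[t_*-\tau,t_*]$ and $s\le t$, the bound \eqref{eq:calm} on $[s,t_*]$ gives
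\[
\int_s^tb\le C_0\sigma^2\Big(2+\frac{t-s}\tau\Big)\le1+\frac{t-s}{2\tau}.
\]
As $X$ is bounded, we can integrate \eqref{eq:X} from $-\infty$ and obtain
\[
X(t)\le C\int_{-\infty}^te^{-(t-s)/(2\tau)}\big(b(s)(\delta^2+\Cost^2)+\tau^{-1}\Cost^2\big)\,ds .
\]
By Fubini's theorem,
\[
\int_{-\infty}^te^{-(t-s)/(2\tau)}b(s)\,ds=\frac1{2\tau}\int_{-\infty}^te^{-(t-s)/(2\tau)}\Big(\int_s^tb\Big)ds\le C\sigma^2 .
\]
Thus $R(t)^2\le C(\sigma^2\delta^2+\Cost^2)$, and \eqref{eq:sync} follows from \eqref{eq:sigma}.

Finally, for arbitrary $s\le t$, Lemma~\ref{lem:peak} gives
\begin{equation}\label{eq:alltimes}
\int_s^tb\le\frac{C_0(U^2+a^2)}{\nu\gamma}+\frac{t-s}{2\tau}.
\end{equation}
If $\delta=\Cost=0$, integrating \eqref{eq:X} from $-\infty$ therefore gives $X\equiv0$.
\end{proof}

\begin{corollary}\label{cor:stress}
In the setting of \eqref{eq:sync}, suppose also that $|p(t)|_*\le2U$. Then, at time $t$,
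\[
\big|A^{-1}\big(B(u,u)-B(v,v)\big)\big|_*\le C\eps(U+a)|\delta|+C(U+a+\Cost)\Cost .
\]
\end{corollary}

\begin{proof}
We have
\begin{equation}\label{eq:expand}
B(u,u)-B(v,v)=B(u,w)+B(w,u)-B(w,w).
\end{equation}
By \eqref{eq:bernstein} and \eqref{eq:size}, $|u(t)|_*\le3U+a$. Since $|w|_*\le R$, the estimate \eqref{eq:B1} bounds the left side by $C(U+a)R+CR^2$. Now apply \eqref{eq:sync}.
\end{proof}

\section{The Viscosity Recovery Inverse Problem}\label{sec:problem}
Following \cite[Problem 4.1]{BH}, we pose the recovery of $\nu$ as a minimization.

\begin{problem}\label{pb}
Given $f$ and $p=P_Nu$, minimize the loss $\Cost=\|P_Nv-p\|_{C_b(H)}$ over the trial viscosities $\gamma$ and the bounded solutions $v$ of \eqref{eq:nudge}.
\end{problem}

The minimum is zero, and it is attained at $(\nu,u)$. At any minimizer the feedback term vanishes. The minimizers are therefore exactly the pairs $(\gamma,v)$ such that
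\begin{equation}\label{eq:same}
v\text{ is a bounded solution of \eqref{eq:nse} with viscosity }\gamma,\qquad P_Nv=P_Nu .
\end{equation}

Corollary~\ref{cor:stress} indicates that the problem is governed by the number
\[
\theta=\eps\Big(1+\frac aU\Big),
\]
where $\theta=\infty$ if $U=0$. We can bound $\theta$ in terms of the data, or in terms of the force alone.

\begin{lemma}\label{lem:theta}
If $p\ne0$, then
\begin{equation}\label{eq:thetadata}
\theta\le\frac{2G}{N^2}+\frac{\nu_0G^2}{N^{7/2}\|p\|_{C_b(H)}} .
\end{equation}
If $f$ is time-independent and $N^2|P_Nf|\ge C_1G|f|$, with $C_1$ a sufficiently large absolute constant, then
\begin{equation}\label{eq:thetaforce}
U\ge\frac{|P_Nf|}{2\nu N^2},\qquad\theta\le\frac{3G|f|}{N^2|P_Nf|}.
\end{equation}
\end{lemma}

\begin{proof}
If $U\ge a$, then $\theta\le2\eps$ and all the claims hold. Suppose that $U<a$. Then $\Peak=\R$, so $U\ge N^{-1/2}\|p\|_{C_b(H)}$, and \eqref{eq:thetadata} follows from $a\le\eps\nu_0$.

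Moreover, $|u|_*\le2U+a\le3a$ at all times. Let $f$ be time-independent, and average the equation $P_Nf=p'+\nu Ap+P_NB(u,u)$ over $[0,T]$. Letting $T\to\infty$ and using \eqref{eq:bernstein} and \eqref{eq:B2}, we get
\[
|P_Nf|\le\nu N^2U+CN^2a^2\le\nu N^2U+C\eps|f| .
\]
For large $C_1$ the last term is at most $|P_Nf|/2$. This proves \eqref{eq:thetaforce}.
\end{proof}

\section{Uniqueness for the Inverse Problem}\label{sec:unique}
\begin{lemma}\label{lem:unique}
There is an absolute constant $c_2\in(0,c_1]$ such that, if $\theta\le c_2$, the only pair satisfying \eqref{eq:same} with $\gamma\ge\nu_0$ is $(\nu,u)$.
\end{lemma}

\begin{proof}
Subtracting the low mode equations for $u$ and $v$ gives
\begin{equation}\label{eq:low}
\delta\,p=-A^{-1}P_N\big(B(u,u)-B(v,v)\big).
\end{equation}
Apply Corollary~\ref{cor:stress} with $\Cost=0$ at $t=t_*$, and take the supremum over $t_*\in\Peak$. The result is $|\delta|U\le C\theta|\delta|U$. Since $U>0$, we get $\delta=0$ if $c_2$ is small. Then $v=u$ by Lemma~\ref{lem:sync}.
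\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*$ with the following property. Let $0\ne f\in C_b(H)$, $\nu_0>0$ and $G=\|f\|_{C_b(H)}/\nu_0^2$. Let $u$ and $v$ be bounded solutions of \eqref{eq:nse} with viscosities $\nu,\gamma\in[\nu_0,\infty)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $f$ is time-independent and $N^2|P_Nf|\ge C_*G|f|$;
\item[(b)] $N^2\ge C_*G$ and $\dfrac{N^4}{\sqrt{\ln N}}\,\|P_Nu\|_{C_b(H)}\ge C_*\nu_0G^2$.
\end{enumerate}
If $P_Nu=P_Nv$, then $\gamma=\nu$ and $v=u$. Equivalently, for every $\mu\ge0$, Problem~\ref{pb} has exactly one solution with $\gamma\ge\nu_0$.
\end{theorem}

\begin{proof}
Case (a) follows from \eqref{eq:thetaforce} and Lemma~\ref{lem:unique}.

In case (b), take $C_*\ge2/c_2$, so that $\eps\le c_2/2$. By Lemma~\ref{lem:sync} it suffices to exclude $\delta\ne0$. If $\delta\neq0$, then $\theta>c_2$ by Lemma~\ref{lem:unique}, and so
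\[
U\le2\eps a/c_2\le a .
\]
Hence every time is a peak time. By \eqref{eq:size} and \eqref{eq:sync}, at all times,
\[
|Q_{N/4}u|\le8a,\qquad|w|\le C\eps|\delta|,\qquad|w|^2\le C\eps a|\delta| .
\]
For $0<|k|\le3N/4$, combining \eqref{eq:low}, \eqref{eq:expand} and \eqref{eq:B3} gives
\[
|\delta|\,|\hat p_k|\le\frac C{|k|}\big(a|w|+|w|^2\big)\le\frac{C\eps a|\delta|}{|k|}.
\]
The remaining modes of $p$ have $L^2$ norm at most $4S/(3N)\le4U/3\le C\eps a$. Summing squares,
\[
\|p\|_{C_b(H)}\le C\eps a\sqrt{\ln N}\le C\nu_0G^2\,\frac{\sqrt{\ln N}}{N^4}.
\]
This contradicts (b) if $C_*$ is large.
\end{proof}

Since (a) does not involve the solution, it also applies away from the attractor and on finite observation windows.

\begin{corollary}\label{cor:window}
Let $f\neq0$ satisfy (a). Let $u,v$ solve \eqref{eq:nse} on $[0,\infty)$, with arbitrary initial data in $H$ and with viscosities $\nu,\gamma\ge\nu_0$. Suppose that $P_Nu=P_Nv$ on an interval of positive length, or that $|P_N(u-v)(t)|\to0$ as $t\to\infty$. Then $\nu=\gamma$ and $|u(t)-v(t)|\to0$.
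\end{corollary}

\begin{proof}
Solutions with a time-independent force are analytic $H$-valued functions of $t>0$ \cite[Chapter 12]{CF}, so the first hypothesis implies the second. Let $t_n\to\infty$. By \eqref{eq:enstrophy} and the usual compactness argument, a subsequence of $(u,v)(t_n+\cdot)$ converges in $C_{\rm loc}(\R;H\times H)$ to a pair of bounded solutions with equal low modes. By Theorem~\ref{thm:main}, $\nu=\gamma$ and the two limits coincide. Since $(t_n)$ was arbitrary, $|u(t)-v(t)|\to0$.
\end{proof}

So far the trial viscosity has been bounded below. We now remove this restriction when the whole force is observed. The argument combines the energy and enstrophy balances, a familiar device in two-dimensional turbulence \cite{K}.

\begin{lemma}\label{lem:lower}
Let $f=P_Nf\ne0$ be time-independent, and let $G_\nu=|f|/\nu^2$. If $\gamma>0$ and $v$ satisfy \eqref{eq:same}, then
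\[
\gamma\ge\nu\big(1-CG_\nu^2N^{-4}\big).
\]
\end{lemma}

\begin{proof}
Let $\avg{\cdot}$ denote the limit of the means $n^{-1}\int_0^n(\cdot)\,dt$ along a fixed free ultrafilter on $\mathbb N$. This average is linear and positive, and it vanishes on derivatives of bounded functions. All the means below are bounded, by \eqref{eq:enstrophy}.

Write $D_-=D_-(u)=D_-(v)$. We first claim that $\avg{D_-}>0$. Otherwise $\avg{|p|^2}=0$, and the energy balance gives $\nu\avg{\|u\|^2}=\avg{(f,p)}=0$. Then $|f|^2=\avg{\nu(u,Af)+(B(u,u),f)}=0$, which is false.

Test the equations for $u$ and $v$ with $(N^2-A)u$ and $(N^2-A)v$ respectively. The nonlinear terms vanish, and the two force terms agree because $f=P_Nf$. Hence
\begin{equation}\label{eq:balance}
\nu\avg{D_--D_+(u)}=\gamma\avg{D_--D_+(v)}\le\gamma\avg{D_-}.
\end{equation}
Next, test the equation for $u$ with $(A-N^2)Q_Nu$. The force term vanishes, so \eqref{eq:flux} and the Cauchy--Schwarz inequality give
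\begin{equation}\label{eq:Dplus}
\nu^2\avg{D_+(u)}\le C\avg{|Q_{N/2}u|^2D_-}.
\end{equation}

To bound the right side, multiply \eqref{eq:enstrophy} by $h(\|u\|^2)$, where $h\ge0$ is a locally bounded Borel function. The first term becomes the derivative of a bounded function, so
\[
\avg{h(\|u\|^2)|Au|^2}\le a^2N^4\avg{h(\|u\|^2)}.
\]
Let $\chi$ be the indicator of the set of times where $\|u\|>2aN$. We obtain
\[
\avg{\chi|Au|^2}\le\tfrac14N^2\avg{\chi\|u\|^2},\qquad
\avg{\chi\|u\|^2|Au|^2}\le a^2N^4\avg{\chi\|u\|^2}.
\]
Since $N^2\|u\|^2\le D_-+|Au|^2$, the first inequality yields $N^2\avg{\chi\|u\|^2}\le\frac43\avg{D_-}$. Since $|Q_{N/2}u|\le4N^{-2}|Au|$ and $D_-\le N^2\|u\|^2$, the second yields
\[
\avg{\chi|Q_{N/2}u|^2D_-}\le16a^2N^2\avg{\chi\|u\|^2}\le Ca^2\avg{D_-}.
\]
Where $\chi=0$, we have $|Q_{N/2}u|\le4a$. Thus \eqref{eq:Dplus} gives $\avg{D_+(u)}\le C(a/\nu)^2\avg{D_-}$. As $a/\nu=G_\nu/N^2$, the lemma follows from \eqref{eq:balance}.
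\end{proof}

\begin{theorem}\label{thm:all}
There is an absolute constant $C_{**}$ with the following property. If $f=P_Nf\ne0$ is time-independent and $N^2\ge C_{**}|f|/\nu^2$, then $(\nu,u)$ is the only solution of Problem~\ref{pb} with $\gamma\in(0,\infty)$.
\end{theorem}

\begin{proof}
For large $C_{**}$, Lemma~\ref{lem:lower} gives $\gamma\ge\nu/2$. Apply Theorem~\ref{thm:main}(a) with $\nu_0=\nu/2$.
\end{proof}

The preceding results cover every force satisfying their hypotheses. For a typical force in the class $C_b(V)$ of \cite{BH}, much less information is needed. The next result relies on roughness in time, and it comes with no stability estimate.

\begin{theorem}\label{thm:generic}
Let $e\in H$ satisfy $Ae=\lambda e$ and $|e|=1$. For $f$ in a dense $G_\delta$ subset of $C_b(V)$, the following holds. If $u,v$ are bounded solutions of \eqref{eq:nse} with viscosities $\nu,\gamma>0$, and $(u,e)=(v,e)$ on a nonempty open interval $I$, then $\nu=\gamma$.
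\end{theorem}

\begin{proof}
For $t_0\in\mathbb Q$ and $n\ge1$, consider the set of $f\in C_b(V)$ such that
\begin{equation}\label{eq:rough}
|f(t_0+h)-f(t_0)-h^{1/10}e|<h\quad\text{for some }h\in(0,1/n).
\end{equation}
This set is open. To see that it is dense, add $\eta(t)\big(h^{1/10}e-f(t_0+h)+f(t_0)\big)$ to a given $f$, where $h$ is small and $\eta:\R\to[0,1]$ is continuous with $\eta(t_0)=0$ and $\eta(t_0+h)=1$. Let $f$ belong to all of these sets.

The function $f-B(u,u)$ is bounded in $H^{-1/2}$. Duhamel's formula and the smoothing estimates for $e^{-tA}$ therefore show that $u\in C^\alpha(\R;V)$ for $\alpha<1/4$. Consequently $u'-f=-\nu Au-B(u,u)$ belongs to $C^{1/5}(\R;V')$. The same holds for $v$.

The symmetric form
\[
\beta(\phi,\psi)=(B(\phi,\psi)+B(\psi,\phi),e)=-\int\phi\cdot(\nabla e+\nabla e^T)\psi
\]
is bounded on $V\times V'$. It satisfies $\beta(\phi,e)=0$, because $B(e,e)=0$ for eigenfunctions on the two-dimensional torus. Subtracting the equations for $(u,e)$ and $(v,e)$ gives
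\[
(\nu-\gamma)\lambda(u,e)+\tfrac12\beta(u,u)-\tfrac12\beta(v,v)=0\quad\text{on }I .
\]
Differentiating in time, we see that $(\nu-\gamma)\lambda(f,e)+\beta(u-v,f)$ belongs to $C^{1/5}(I)$. Fix a rational $t_0\in I$. By \eqref{eq:rough}, there is a sequence $h\to0$ along which the increment of this function over $[t_0,t_0+h]$ is $(\nu-\gamma)\lambda h^{1/10}+O(h^{1/5})$. Hence $\nu=\gamma$.
\end{proof}

\section{Sharpness of the Uniqueness Conditions}\label{sec:sharp}
We construct two steady flows whose different viscous terms in the observed modes are exactly compensated by their different Reynolds stresses.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_*>0$ with the following property. Let $N\ge2$, $0<\nu_0<\nu$ and $0<G\le c_*N^2$. Then there are a smooth time-independent force with $|f|=\nu_0^2G$, and steady solutions $u,v$ of \eqref{eq:nse} with viscosities $\nu$ and $\gamma=\nu_0$, such that $P_Nu=P_Nv$ and
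\[
N^2|P_Nf|\ge c_*G|f|,\qquad\frac{N^4}{\sqrt{\ln N}}\,|P_Nu|\ge c_*\frac{\nu_0^2}\nu G^2 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an unobserved wave packet.} Let $n=\lceil N\rceil$ and $j^\perp=(-j_2,j_1)$. For $s>0$ define
\[
W=\frac s{n^2}\sum_{j\in\mathcal R}i\,j^\perp e^{ij\cdot x},\qquad
\mathcal R=\{j\in\Z^2:4n\le|j_1|\le6n,\ |j_2|\le n\}.
\]
Then $W\in H$, $P_NW=0$, and $|A^rW|\asymp sN^{2r}$ for $0\le r\le1$. The sector
\[
\Sigma=\{k\in\Z^2:0<k_1\le k_2\le2k_1,\ |k|\le3N/4\}
\]
contains $(1,1)$, and
\begin{equation}\label{eq:sector}
\sum_{k\in\Sigma}|k|^2\ge cN^4,\qquad\sum_{k\in\Sigma}|k|^{-2}\ge c\ln N .
\end{equation}
For $k\in\Sigma$ we have
\[
k^\perp\cdot\widehat{B(W,W)}_k=-\frac{is^2}{n^4}\sum_{j,l\in\mathcal R,\ j+l=k}(k\cdot j^\perp)(k\cdot l).
\]
The sum has at least $(2n+1-k_1)(2n+1-k_2)\ge n^2$ terms. In each of them, $j_1$ and $l_1$ have opposite signs. The factor $k\cdot j^\perp=k_2j_1-k_1j_2$ has the sign of $j_1$ and modulus at least $3nk_2$. The factor $k\cdot l$ has the sign of $l_1$ and modulus at least $2nk_1$. So there is no cancellation, and
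\begin{equation}\label{eq:packet}
|\widehat{B(W,W)}_k|\ge6s^2\frac{k_1k_2}{|k|}\ge2s^2|k|,\qquad k\in\Sigma .
\end{equation}

\emph{Step 2: the two solutions.} Give $D(A)$ the norm $\|\phi\|_*=|\phi|_*+N^{-2}|A\phi|$. Interpolation gives $|A^{3/4}\phi|\le N^{3/2}\|\phi\|_*$, so \eqref{eq:B2} implies
\[
|B(\phi,\psi)|\le CN^2\|\phi\|_*\|\psi\|_* .
\]
Together with \eqref{eq:B1}, this shows that the linear operator
\[
K\phi=A^{-1}\big(B(\phi,W)+B(W,\phi)\big)
\]
has norm at most $Cs$. For $s\le c$, the series $y=\sum_{m\ge1}K^mW$ thus converges, and
\begin{equation}\label{eq:y}
y=KW+Ky,\qquad\|y\|_*\le Cs^2,\qquad\|Ky\|_*\le Cs^3 .
\end{equation}
Since $K$ gains one derivative, $y$ is smooth. Set
\[
\bar\nu=\tfrac12(\nu+\gamma),\qquad u=\gamma W+\bar\nu y,\qquad v=\nu W+\bar\nu y .
\]
Then $P_Nu=P_Nv$. By \eqref{eq:y}, $B(y,W)+B(W,y)=Ay-2B(W,W)$, and hence
\[
\nu Au+B(u,u)=\nu\gamma\big(AW-B(W,W)\big)+\bar\nu^2\big(2Ay+B(y,y)\big)=:f .
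\]
This expression is symmetric in $\nu$ and $\gamma$, so also $\gamma Av+B(v,v)=f$.

\emph{Step 3: the size of the force and of the data.} By \eqref{eq:y},
\[
\big|f-\nu\gamma AW-(4\bar\nu^2-\nu\gamma)B(W,W)\big|\le C\nu^2N^2s^3,
\]
and $\nu^2\le4\bar\nu^2-\nu\gamma\le3\nu^2$. Using \eqref{eq:sector} and \eqref{eq:packet}, we find that for $s\le c\gamma/\nu$,
\[
|f|\asymp\nu\gamma N^2s,\qquad|P_Nf|\ge c\nu^2N^2s^2 .
\]
The norm $|f|$ is continuous in $s$. If $G/N^2$ is below a small absolute constant, we can therefore choose $s$ in this range with $|f|=\gamma^2G$. Then $s\asymp\gamma G/(\nu N^2)$, and so $|P_Nf|\ge cG|f|/N^2$.

Finally, $|Q_{N/4}y|\le2|y|_*\le Cs^2$. By \eqref{eq:y}, \eqref{eq:packet} and \eqref{eq:B3},
\[
|\hat y_k|\ge\frac{4s^2-Cs^3}{|k|}\ge\frac{s^2}{|k|},\qquad k\in\Sigma .
\]
Thus $|P_Nu|=\bar\nu|P_Ny|\ge c\nu s^2\sqrt{\ln N}$, which is the second claim.
\end{proof}

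\begin{remark}
Theorem~\ref{thm:main}(a) thus fails for every $N$ if $C_*$ is replaced by $c_*$, however narrow the known interval of viscosities is. Taking $\nu\le2\nu_0$ shows that the second inequality in (b) is optimal too. Taking $G=c_*N^2$ gives nonuniqueness with $N\asymp\sqrt G$ and $|P_Nf|\ge c_*^2|f|$. Letting in addition $\nu/\nu_0\to\infty$ shows that, in Theorem~\ref{thm:all}, the hypothesis $f=P_Nf$ cannot be weakened to $|P_Nf|\ge c_*^2|f|$.
\end{remark}

\section{Lipschitz Stability of the Inverse Problem}\label{sec:lip}
We next show that the loss controls the viscosity error whenever $\theta$ is small. By Lemma~\ref{lem:theta}, this is the case under condition (a) with a large enough constant. For time-dependent forces, smallness can be checked from the data by \eqref{eq:thetadata}. The corresponding result \cite[Theorem 6.2]{BH} requires $N\gtrsim G$.

\begin{theorem}\label{thm:lip}
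There is an absolute constant $c_3\in(0,c_1]$ such that, if $\theta\le c_3$, then for all $\gamma\ge\nu_0$, all $\mu\ge0$ and every bounded solution $v$ of \eqref{eq:nudge},
\[
|\nu-\gamma|\le\frac C{N^{1/2}U}\Big(\mu+(\nu+\gamma)N^2+\frac{U_1}U\Big)\|P_Nv-P_Nu\|_{C_b(H)},
\]
where $U_1=\sup_t|p'(t)|_*<\infty$.
\end{theorem}

\begin{proof}
The low mode equation shows that $p'$ is bounded and continuous. We use the notation of Lemma~\ref{lem:sync}. Since $\eps\le1$, we have $a\le\nu_0$ and $N^{1/2}U\le F/\nu\le\nu_0N^2$. The claim is therefore trivial if $\Cost\ge|\delta|$, and we may assume that $\Cost\le\nu+\gamma$.

Choose $t_*\in\Peak$ with $|p(t_*)|_*\ge U/2$, and let
\[
h=(\tau^{-1}+4U_1/U)^{-1},\qquad J=[t_*-h,t_*].
\]
On $J$ we have $|p-p(t_*)|_*\le U/4$. Hence Corollary~\ref{cor:stress} applies throughout $J$, and the mean $\bar p$ of $p$ over $J$ satisfies $|\bar p|_*\ge U/4$. The observed error $z=P_Nw$ obeys
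\[
\delta\,p=-A^{-1}z'-\mu A^{-1}z-\gamma z-A^{-1}P_N\big(B(u,u)-B(v,v)\big).
\]
Average this over $J$, and use $|A^{-1}z|_*\le N^{-1/2}\Cost$ and $|z|_*\le\Cost$. We obtain
\[
\tfrac14U|\delta|\le N^{-1/2}\Big(\frac2h+\mu\Big)\Cost+C(\gamma+U+a+\Cost)\Cost+C\theta U|\delta| .
\]
For small $c_3$ the last term is absorbed on the left. Since $\gamma+U+a+\Cost\le C(\nu+\gamma)N^{3/2}$, the theorem follows.
\end{proof}

\section{An Algorithm for the Inverse Problem}\label{sec:alg}
Algorithm~\ref{alg} reconstructs the unobserved modes with the current viscosity, and then solves one component of the observed equation for a new viscosity. Related updates appear in \cite{CHL,PWM,BH}. What allows the lower resolution here is the choice of a peak time and of the test function $A^{-1/2}p$. As in \cite{BH}, the data are given for all time.

\begin{algorithm}
\caption{Viscosity recovery at a peak time}\label{alg}
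\begin{algorithmic}[1]
\Require $f$, $p=P_Nu$, a bound $\nu_0\le\nu$, a guess $\gamma\ge\nu_0$, a tolerance $\eta>0$
\State choose $t_*\in\Peak$ with $|p(t_*)|_*\ge U/2$
\Repeat
\State $\gamma_{\rm old}\gets\gamma$
\State $v\gets$ a bounded solution of \eqref{eq:insert} with viscosity $\gamma_{\rm old}$
\State $\gamma\gets\max\bigg\{\nu_0,\ \dfrac{(f-p'-B(v,v),A^{-1/2}p)}{|A^{1/4}p|^2}\bigg|_{t=t_*}\bigg\}$
\Until{$|\gamma-\gamma_{\rm old}|\le\eta$}
\State \Return $\gamma$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
There is an absolute constant $c_4\in(0,c_1]$ such that, if $\theta\le c_4$, then every step of Algorithm~\ref{alg} can be carried out, and each update satisfies
\[
|\gamma-\nu|\le C\theta\,|\gamma_{\rm old}-\nu|\le\tfrac12|\gamma_{\rm old}-\nu| .
\]
The algorithm stops for every initial guess in $[\nu_0,\infty)$, and its output is within $\eta$ of $\nu$.
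\end{theorem}

\begin{proof}
We first check that \eqref{eq:insert} has a bounded solution for each $\gamma\ge\nu_0$. In terms of $w=u-v\in Q_NH$, the system reads
\[
w'+\gamma Aw+Q_N\big(\delta Au+B(u,u)-B(u-w,u-w)\big)=0 .
\]
Its Galerkin approximations with $w(-m)=0$ satisfy \eqref{eq:wV} and \eqref{eq:X} with $\Cost=0$. By \eqref{eq:alltimes}, they are bounded in $L^\infty(-m,\infty;V)$, uniformly in $m$ and in the order of the truncation. By \eqref{eq:wV}, they are also bounded in $L^2_{\rm loc}(D(A))$. The Aubin--Lions lemma and a diagonal argument give a bounded solution on $\R$.

If $v$ is replaced by $u$, the quotient in line 5 equals $\nu$. Taking the maximum with $\nu_0$ does not increase the distance to $\nu$. So Corollary~\ref{cor:stress}, with $\Cost=0$, gives
\[
|\gamma-\nu|\le\frac{|A^{-1}(B(u,u)-B(v,v))|_*}{|p|_*}\bigg|_{t=t_*}\le C\theta\,|\gamma_{\rm old}-\nu| .
\]
For small $c_4$ the factor is at most $\frac12$. The iterates then converge, and the triangle inequality gives $|\gamma-\nu|\le|\gamma-\gamma_{\rm old}|$.
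\end{proof}

\section{Conclusions}
For time-independent forces, identifiability of the viscosity is governed by the ratio $N^2|P_Nf|/(G|f|)$. Above one absolute constant, the viscosity is unique, stable and computable. Below another, uniqueness can fail even for smooth steady flows. Whether zero belongs to the attractor plays no role.

This optimality is a worst-case statement, since the forces in Theorem~\ref{thm:sharp} depend on $N$. We have not found the smallest admissible $N$ for one fixed force as $\nu_0\to0$. Nor do we know whether $N^2\gtrsim G$ is necessary when $f=P_Nf$, or when the data are large.

\appendix
\section{Proofs of the Trilinear Estimates}
By density, it suffices to consider trigonometric polynomials. Sums run over nonzero $j,k,l\in\Z^2$ with $j+k+l=0$. On this set $j\times k=k\times l=l\times j$.

\begin{proof}[Proof of \eqref{eq:wente}]
Let $\omega=\operatorname{curl}u$ and $\zeta=\operatorname{curl}w$. Since $(v\cdot\nabla\zeta,\zeta)=0$,
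\[
|(B(u,u)-B(v,v),Aw)|=|(w\cdot\nabla\omega,\zeta)|\le\sum\frac{|j\times k|}{|j||k||l|}\,x_jy_kz_l ,
\]
where $x_j=|\hat w_j|$, $y_k=|k||\hat\omega_k|$ and $z_l=|l||\hat\zeta_l|$. These sequences have $\ell^2$ norms $|w|$, $|Au|$ and $|Aw|$. The kernel is symmetric and is at most $1/\max\{|j|,|k|,|l|\}$. By the Cauchy--Schwarz inequality, the part of the sum where $|l|$ is largest is at most
\[
\Big(\sum_{j,k}x_j^2y_k^2\Big)^{1/2}\Big(\sum_l\frac{z_l^2}{|l|^2}\,\#\{j:|j|\le|l|\}\Big)^{1/2}\le C\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\]
The other two parts are bounded in the same way.
\end{proof}

\begin{proof}[Proof of \eqref{eq:flux}]
Write $u=\nabla^\perp\psi$ and $m_k=(|k|^2-N^2)_+$. Up to sign, $(B(u,u),(A-N^2)Q_Nu)$ equals
\[
\sum(j\times k)|k|^2m_l\,\hat\psi_j\hat\psi_k\hat\psi_l=\frac16\sum(j\times k)\,\Delta_{jkl}\,\hat\psi_j\hat\psi_k\hat\psi_l ,
\]
where we have symmetrized, and
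\[
\Delta_{jkl}=\det\begin{pmatrix}1&1&1\\|j|^2&|k|^2&|l|^2\\m_j&m_k&m_l\end{pmatrix}.
\]
The last summand is symmetric, so it is enough to consider $|j|\le|k|\le|l|$. The determinant vanishes unless $|j|<N<|l|$. In that case $|k|\ge|l|/2\ge N/2$, and
\[
\Delta_{jkl}=\begin{cases}(|k|^2-|j|^2)(|l|^2-N^2),&|k|\le N,\\(N^2-|j|^2)(|l|^2-|k|^2),&|k|\ge N.\end{cases}
\]
In both cases $0\le\Delta_{jkl}\le(N^2-|j|^2)\min\{|l|^2-N^2,\,|l|^2-|k|^2\}$. Since $|l|^2-|k|^2\le2|j||l|$, it follows that
\[
\Delta_{jkl}\le N(N^2-|j|^2)^{1/2}(|l|^2-N^2)^{1/2}(2|j||l|)^{1/2}.
\]
Put $x_j=(N^2-|j|^2)_+^{1/2}|j|^2|\hat\psi_j|$ and $z_l=m_l^{1/2}|l|^2|\hat\psi_l|$, so that $\|x\|_{\ell^2}^2=D_-(u)$ and $\|z\|_{\ell^2}^2=D_+(u)$. Using $|j\times k|\le|j||k|$ and $|l|\ge N$, we bound the sum by
\[
C\sum_{0<|j|<N}\frac{x_j}{(N|j|)^{1/2}}\sum_{|k|\ge N/2}|\hat u_k|\,z_{-j-k}\le C\|x\|_{\ell^2}\,|Q_{N/2}u|\,\|z\|_{\ell^2},
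\]
because $\sum_{0<|j|<N}|j|^{-1}\le CN$.
\end{proof}

\end{document}
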